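# On the Weak-Coupling Limit for an Arbitrary Reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an $n$-level system weakly coupled, through a bounded interaction, to a reservoir in a stationary state. No Wick rule and no decay of correlations are assumed. We prove that the off-diagonal entries of the reduced density matrix always have a weak-coupling limit, after an arbitrarily narrow average over the energy levels. For an ergodic reservoir the limit is exactly the one predicted by the golden rule. For the diagonal entries the golden rule holds as an inequality, but the Pauli equation is false in general. We give a mixing counterexample and a thermal one, both with rapidly decaying two-point function.

## 1. Introduction

The Markovian description of a small quantum system in contact with a reservoir goes back to Pauli, to Weisskopf and Wigner, and to van Hove [vH]. Let $E_1,\dots,E_n$ be the levels, with distinct Bohr frequencies, and let $\lambda$ be the strength of a coupling which induces transitions among them. On the time scale $\tau=\lambda^2t$, the reduced density matrix $r$ in the interaction picture is expected to satisfy

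$$\partial_\tau r_{jk}=-i(\sigma_j-\bar\sigma_k)\,r_{jk},\qquad j\ne k, \tag{1.1}$$

$$\partial_\tau r_{jj}=\sum_{l\neq j}\big(\gamma_{lj}\,r_{ll}-\gamma_{jl}\,r_{jj}\big). \tag{1.2}$$

Here $\gamma_{jl}$ is the golden rule rate from $j$ to $l$. The real part of $\sigma_j$ is the Lamb shift, and $-2\,\mathrm{Im}\,\sigma_j=\Gamma_j:=\sum_{l\ne j}\gamma_{jl}$. The entries in (1.1) are called coherences and those in (1.2) populations.

Davies [Da] derived these equations for free reservoirs, and for such reservoirs much more is now known (see [DK], [M]). Although (1.1) and (1.2) involve only the two-point function of the reservoir, the proofs use correlations of all orders. Facchi, Ligabò and Yuasa [FLY] replace the Wick rule by a clustering hypothesis on all multi-time correlations. Hypotheses of this type are very hard to verify for an interacting reservoir, as discussed in [DK, §1.6.2].

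It is therefore natural to ask how much of (1.1) and (1.2) follows from ergodic properties alone. Tasaki et al. [T] argued, without claiming full rigor, that both equations hold whenever the reservoir is mixing.

Here we show that the answer is different for the two equations. We regard the levels as parameters and take the limit weakly in them.

* The coherences converge for **every** stationary reservoir. Equation (1.1) holds as soon as the reservoir is ergodic.
* For an ergodic reservoir, the probability of finding the system in its initial level $j$ is asymptotically at least $e^{-\Gamma_j\tau}$.
* Equation (1.2) can fail, even in this weak sense. There is a mixing reservoir with exponentially decaying two-point function and positive rates for which, along a sequence $\lambda\to0$, no transition occurs at all.

The positive results rest on one observation. After its free oscillation is removed, a coherence is a bounded holomorphic function of the corresponding Bohr frequency in a half-plane. Inside the half-plane, second order perturbation theory becomes exact as $\lambda\to0$, and this determines the weak limit of the boundary values. Higher correlations never have to be estimated.

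Trading an average over real energies for a complex energy is the device of Lloyd's model [L]. Our finite-$\lambda$ inequality (Theorem 3) is a Hilbert space form of the trace inequalities of one-dimensional scattering theory [ZS], which Denisov [De] has used for evolution equations with a parameter.

Section 2 introduces the model and Section 3 contains the statements. The proofs occupy Sections 4 to 7.

## 2. The open system

A *reservoir* consists of a Hilbert space $\mathcal H$, a self-adjoint operator $L$, and a unit vector $\Omega$ with $L\Omega=0$. The GNS construction puts in this form, for instance, any invariant state of any finite-range quantum spin system. We denote by $\Pi$ the projection onto $\ker L$ and set $\alpha_t(X)=e^{itL}Xe^{-itL}$. Scalar products are linear in the second argument.

The reservoir is *ergodic* if $\ker L=\mathbb C\Omega$. It is *mixing* if $e^{itL}\to|\Omega\rangle\langle\Omega|$ weakly as $t\to\infty$.

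On $\mathbb C^n\otimes\mathcal H$ we consider

$$H=\sum_{j=1}^nE_jP_j+L+\lambda W. \tag{2.1}$$

Here $P_j$ projects onto $e_j\otimes\mathcal H$, and $W$ is bounded and self-adjoint, with blocks $W_{jk}$ acting on $\mathcal H$. Given a unit vector $\Psi$, let $\Psi_j(t)\in\mathcal H$ be the components of $e^{-itH}\Psi$, and write $\Psi_j=\Psi_j(0)$. We study

$$r^\lambda_{jk}(\tau,E)=e^{i(E_j-E_k)t}\,\langle\Psi_k(t),\Psi_j(t)\rangle,\qquad t=\tau/\lambda^2 . \tag{2.2}$$

We call the reservoir *thermal* if the following holds. The $W_{jk}$ belong to an $\alpha_t$-invariant von Neumann algebra $\mathfrak M$ for which $\Omega$ is cyclic and separating, and $\omega=\langle\Omega,\cdot\,\Omega\rangle$ is a KMS state at some inverse temperature $0\le\beta<\infty$. For $\beta=0$ this means that $\omega$ is a trace. We shall use Araki's stability theorem (see [DJP]): for $V=V^*\in\mathfrak M$ there are states $\omega_\lambda$ on $\mathfrak M$, invariant under the dynamics generated by $L+\lambda V$, such that

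$$\|\omega_\lambda-\omega\|\to0\qquad(\lambda\to0). \tag{2.3}$$

For $\beta=0$ one takes $\omega_\lambda=\omega$.

We now define the coefficients. On the domain

$$\mathcal D_j=\{E\in\mathbb C^n:\ \mathrm{Im}(E_j-E_l)>0\ \text{ for all }l\ne j\}$$

we set

$$\Sigma_j(E)=\sum_{l\ne j}\Pi\,W_{jl}\,(E_j-E_l-L)^{-1}\,W_{lj}\,\Pi . \tag{2.4}$$

Since $\mathrm{Im}\,\Sigma_j\le0$, the operator $e^{-i\tau\Sigma_j}$ is a contraction for $\tau\geq 0$. Let $\mu_{jl}$ be the spectral measure of $L$ in the vector $W_{lj}\Omega$, and put

$$\sigma_j(E)=\langle\Omega,\Sigma_j(E)\Omega\rangle=\sum_{l\ne j}\int\frac{d\mu_{jl}(x)}{E_j-E_l-x}. \tag{2.5}$$

For real $E$ we define $\sigma_j(E)$ by adding $i0$ to the denominators. This boundary value exists almost everywhere. The rates are $\gamma_{jl}=2\pi\mu_{jl}'(E_j-E_l)$, where $\mu'$ is the density of the absolutely continuous part of $\mu$.

## 3. The main results

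We write $F_\lambda\rightharpoonup F$ if, for every $\varphi\in L^1(\mathbb R^n)$ and every $\tau_0>0$,

$$\lim_{\lambda\to0}\ \sup_{0\le\tau\le\tau_0}\Big|\int\varphi(E)\,(F_\lambda-F)(\tau,E)\,dE\Big|=0 .$$

**Assumptions.** We work in either of two settings.

**(A)** The reservoir is arbitrary, $W_{ll}=0$ for all $l$, and $\Psi=\psi\otimes\Omega$.

**(B)** The reservoir is thermal and ergodic, while $W$ and $\Psi$ are arbitrary.

**Theorem 1.** *Let $j\ne k$ and $v=e_j-e_k$. Under* (A),

$$r^\lambda_{jk}\rightharpoonup\psi_j\bar\psi_k\,\lim_{\eta\downarrow0}\big\langle e^{-i\tau\Sigma_k(E-i\eta v)}\Omega,\ e^{-i\tau\Sigma_j(E+i\eta v)}\Omega\big\rangle, \tag{3.1}$$

*where the limit in $\eta$ exists for almost every $E$. In particular, if the reservoir is ergodic,*

$$r^\lambda_{jk}\rightharpoonup\psi_j\bar\psi_k\;e^{-i\tau(\sigma_j-\bar\sigma_k)} . \tag{3.2}$$

*Under* (B),

$$r^\lambda_{jk}-d^\lambda_{jk}\;e^{-i\tau(\sigma_j-\bar\sigma_k)}\rightharpoonup0,\qquad d^\lambda_{jk}=\big\langle e^{-it(L+\lambda W_{kk})}\Psi_k,\ e^{-it(L+\lambda W_{jj})}\Psi_j\big\rangle . \tag{3.3}$$

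*Remark.* The decay in (3.2) does not come from the spread of the free frequencies. The free phase is removed in (2.2) before averaging, and $\varphi$ may have arbitrarily small support. The factor $d^\lambda_{jk}$ does not depend on $E$. It is the coherence of the model in which only the diagonal part of $W$ is kept. Thus (3.3) says that pure dephasing and golden rule damping multiply, even for correlated initial states.

**Theorem 2.** *Let the reservoir be ergodic, assume* (A) *or* (B), *and let $\Psi=e_j\otimes\Omega$. Then for every $0\le\varphi\in L^1(\mathbb R^n)$ and $\tau_0>0$,*

$$\liminf_{\lambda\to0}\ \inf_{0\le\tau\le\tau_0}\int\varphi(E)\,\big(r^\lambda_{jj}-e^{-\tau\Gamma_j}\big)\,dE\ \ge\ 0 . \tag{3.4}$$

An integrated form of this bound needs neither a limit nor stationarity.

**Theorem 3.** *Let $P$ be an orthogonal projection in a Hilbert space, and let $Q=1-P$. Let $H_0$ be self-adjoint and commute with $P$. Let $V$ be bounded and self-adjoint, with $PVP=QVQ=0$. Then for every unit vector $\psi=P\psi$ and every $t>0$,*

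$$\int_{\mathbb R}-\log\big\|Pe^{-it(H_0+V+hP)}\psi\big\|^2\,dh\ \le\ 2\pi\int_0^t\|Ve^{-isH_0}\psi\|^2\,ds . \tag{3.5}$$

The last theorem shows that (3.4) cannot be improved to (1.2). We take $n=2$ and

$$h=E_1-E_2,\qquad W_{11}=W_{22}=0,\qquad W_{21}=W_{12}^*=B,\qquad \Psi=e_1\otimes\Omega,$$

and we write $p_\lambda(\tau,h)=r^\lambda_{11}$.

**Theorem 4.**

(a) *There are a mixing reservoir, a unitary $B$ and a sequence $\lambda_m\to0$ with the following properties. The two-point functions of $B$ and $B^*$ decay exponentially, and $\gamma_{12}=\gamma_{21}>0$ outside a discrete set of $h$. Nevertheless, for every $\tau>0$,*

$$p_{\lambda_m}(\tau,h)\to1\quad\text{for almost every }h .$$

(b) *Let $\beta>0$ and $J=[\frac12,\frac34]$. There are an ergodic thermal reservoir at inverse temperature $\beta$, an operator $B$ with two-point functions in the Schwartz class, and a sequence $\lambda_m\to0$ with the following properties. On $J$ one has $\gamma_{12}=2\pi$ and $\gamma_{21}=2\pi e^{-\beta h}$. Nevertheless, for every $\tau>0$,*

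$$\liminf_{m\to\infty}\frac1{|J|}\int_Jp_{\lambda_m}(\tau,h)\,dh\ \ge\ \frac1{1+e^{\beta/4}} .$$

In (a), equation (1.2) predicts the value $\frac12(1+e^{-2\gamma_{12}\tau})$. In (b) it predicts relaxation to $(1+e^{\beta h})^{-1}\le(1+e^{\beta/2})^{-1}$. So it fails in both cases.

We first compute the limit at complex energies (Section 4) and then pass to real energies (Section 5). Theorems 2 and 3 are proved in Section 6. The lower bounds obtained there are the main tool for the counterexamples of Section 7.

## 4. Complex energies

For $E\in\mathbb C^n$, let $x_j^\lambda(\tau,E)$ be the $j$-th component of $e^{-it(H-E_j)}\Psi$, with $t=\tau/\lambda^2$. This is an entire function of $E$. The imaginary part of $H-E_j$ is $\sum_l\mathrm{Im}(E_l-E_j)P_l$. Hence the evolution is a contraction on the closure of $\mathcal D_j$, and there

$$\|x^\lambda_j(\tau,E)\|\le1 . \tag{4.1}$$

Throughout this section $E\in\mathcal D_j$ and $\tau_0$ are fixed, $\lambda\le1$, and $0\le t\le\tau_0/\lambda^2$. Constants may depend on $E$, $\tau_0$, $n$ and $\|W\|$. We introduce the bounded operator

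$$K=-i\sum_{l\ne j}\int_0^\infty e^{is(E_j-E_l)}\,W_{jl}\,\alpha_{-s}(W_{lj})\,ds . \tag{4.2}$$

Since $e^{isL}\Pi=\Pi$, we have $\Pi K\Pi=\Sigma_j(E)$. In the thermal case $K\in\mathfrak M$.

**Lemma 1.** $\ \|x_j^\lambda-e^{-it(L+\lambda W_{jj}+\lambda^2K)}\Psi_j\|\le C\lambda$.

*Proof.* Let $u(t)=e^{-it(H-E_j)}\Psi$, so that $\|u(t)\|\le1$. Put $d_l=E_l-E_j$ and $\eta=\min_{l\ne j}\mathrm{Im}(E_j-E_l)$. For $l\ne j$, Duhamel's formula reads

$$u_l(t)=e^{-it(L+d_l)}\Psi_l-i\lambda\sum_m\int_0^te^{-is(L+d_l)}W_{lm}\,u_m(t-s)\,ds . \tag{4.3}$$

As $\|e^{-is(L+d_l)}\|\le e^{-\eta s}$, we get $\|u_l(t)\|\le e^{-\eta t}+C\lambda$. Inserting this in (4.3), the terms with $m\ne j$ are bounded by $C(\lambda te^{-\eta t}+\lambda^2)$.

For the term $m=j$, the equation for $u_j$ gives

$$\|u_j(t-s)-e^{isL}u_j(t)\|\le\lambda\|W\|s .$$

So we may replace $u_j(t-s)$ by $e^{isL}u_j(t)$ at a cost $C\lambda^2$. Extending the integral to $[0,\infty)$ costs $C\lambda e^{-\eta t}$. Therefore

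$$\sum_{l\ne j}W_{jl}u_l(t)=\lambda Ku_j(t)+O(e^{-\eta t/2}+\lambda^2).$$

Thus $u_j$ is a mild solution of

$$i\partial_tu_j=(L+\lambda W_{jj}+\lambda^2K)u_j+f,\qquad\int_0^{\tau_0/\lambda^2}\|f(t)\|\,dt\le C\lambda .$$

The propagator of this equation has norm at most $e^{\tau_0\|K\|}$, and the lemma follows. ∎

It remains to average $K$ over the motion of the reservoir.

**Lemma 2.** *As $\lambda\to0$, in norm and uniformly in $\tau\le\tau_0$,*

$$x_j^\lambda-\psi_j\,e^{-i\tau\Sigma_j(E)}\Omega\to0\qquad\text{under (A)}, \tag{4.4}$$

$$x_j^\lambda-e^{-i\tau\sigma_j(E)}\,e^{-it(L+\lambda W_{jj})}\Psi_j\to0\qquad\text{under (B)}. \tag{4.5}$$

*Proof.* Assume (A). For $\varepsilon>0$ let

$$y(\tau)=e^{-i\tau\Sigma_j}\Omega\in\ker L,\qquad g=(1-\Pi)Ky,\qquad \tilde y=y-\lambda^2(L+i\varepsilon)^{-1}g .$$

With $\tau=\lambda^2t$, a direct computation gives

$$(i\partial_t-L-\lambda^2K)\,\tilde y=-i\lambda^2\varepsilon(L+i\varepsilon)^{-1}g+O(\lambda^4/\varepsilon).$$

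By Duhamel's formula,

$$\|e^{-it(L+\lambda^2K)}\Omega-y(\tau)\|\le C\sup_{\tau'\le\tau_0}\|\varepsilon(L+i\varepsilon)^{-1}g(\tau')\|+C\lambda^2/\varepsilon .$$

The vectors $g(\tau')$ form a compact subset of $(\ker L)^\perp$, where $\varepsilon(L+i\varepsilon)^{-1}\to0$ strongly. Choosing $\varepsilon=\lambda$ and using Lemma 1, we obtain (4.4).

Assume now (B). Put $L_\lambda=L+\lambda W_{jj}$ and $K_0=K-\sigma_j(E)$, so that $\omega(K_0)=0$. For $R>0$ define

$$K_R=\frac1R\int_0^R\alpha_s(K_0)\,ds,\qquad Z=\int_0^R\Big(1-\frac sR\Big)\alpha_s(K_0)\,ds .$$

Then $Z$ preserves the domain of $L$, and $i[L,Z]=K_R-K_0$. Consequently

$$(L_\lambda+\lambda^2K_0)(1+i\lambda^2Z)-(1+i\lambda^2Z)L_\lambda=\lambda^2K_R+O_R(\lambda^3),$$

and Duhamel's formula yields

$$\|(e^{-it(L_\lambda+\lambda^2K_0)}-e^{-itL_\lambda})\Psi_j\|\le C\sup_s\|K_Re^{-isL_\lambda}\Psi_j\|+O_R(\lambda). \tag{4.6}$$

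By the invariance of $\omega_\lambda$,

$$\|K_Re^{-isL_\lambda}\Omega\|^2\le\|K_R\Omega\|^2+2\|K_0\|^2\|\omega_\lambda-\omega\| . \tag{4.7}$$

Moreover $K_R\Omega\to\Pi K_0\Omega=0$ as $R\to\infty$, by the mean ergodic theorem.

Next let $A$ belong to the commutant $\mathfrak M'$. Since $e^{isL}e^{-isL_\lambda}\in\mathfrak M$, we have $e^{-isL_\lambda}A=\alpha_{-s}(A)e^{-isL_\lambda}$. The operator $\alpha_{-s}(A)$ commutes with $K_R$. Hence

$$\|K_Re^{-isL_\lambda}\Psi_j\|\le\|A\|\,\|K_Re^{-isL_\lambda}\Omega\|+\|K_0\|\,\|\Psi_j-A\Omega\| .$$

We insert this and (4.7) in (4.6). We let first $\lambda\to0$, using (2.3), then $R\to\infty$, and finally $A\Omega\to\Psi_j$. The last step is possible because $\mathfrak M'\Omega$ is dense. Together with Lemma 1 this proves (4.5). ∎

## 5. Coherences

We recall some classical facts [G]. A bounded holomorphic function $F$ in the upper half-plane has vertical limits almost everywhere and is their Poisson integral. Furthermore $\log|F|$ is bounded above by the Poisson integral of its boundary values.

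**Lemma 3.** *Let the functions $F_\lambda(\tau,\cdot)$ be holomorphic in the upper half-plane and bounded uniformly in $\lambda$ and $\tau\le\tau_0$. Suppose that $\sup_\tau|F_\lambda(\tau,z)|\to0$ for each $z$. Then, for all $\varphi\in L^1(\mathbb R)$,*

$$\sup_\tau\Big|\int\varphi(h)F_\lambda(\tau,h+i0)\,dh\Big|\to0 .$$

*Proof.* If $\varphi$ is a Poisson kernel, this is the hypothesis. The Poisson kernels span a dense subspace of $L^1$, because a bounded function with zero Poisson integral vanishes. The uniform bound then gives the claim for every $\varphi$. ∎

*Proof of Theorem 1.* Fix a real $E$. If $\mathrm{Im}\,z>0$, then both

$$E+zv\in\mathcal D_j\qquad\text{and}\qquad E+\bar zv\in\mathcal D_k . \tag{5.1}$$

This is where $j\ne k$ is used. The function

$$c_\lambda(\tau,z)=\big\langle x_k^\lambda(\tau,E+\bar zv),\ x_j^\lambda(\tau,E+zv)\big\rangle$$

is entire in $z$. By (4.1) it is bounded by $1$ in the upper half-plane. For real $z$ it equals $r^\lambda_{jk}(\tau,E+zv)$.

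Under (A), by (4.4), it converges at each point of the half-plane, uniformly in $\tau$, to

$$c(\tau,z)=\psi_j\bar\psi_k\big\langle e^{-i\tau\Sigma_k(E+\bar zv)}\Omega,\ e^{-i\tau\Sigma_j(E+zv)}\Omega\big\rangle .$$

This function is also holomorphic and bounded by $1$. Lemma 3, applied to $c_\lambda-c$, gives weak convergence on the line $E+\mathbb Rv$. We integrate over the lines parallel to $v$, using Fubini's theorem and dominated convergence, and obtain (3.1). In the ergodic case $\Sigma_j\Omega=\sigma_j\Omega$, which gives (3.2).

Under (B) we argue in the same way, with (4.5) in place of (4.4). The function $c$ is replaced by

$$d^\lambda_{jk}\,\exp\Big(-i\tau\big[\sigma_j(E+zv)-\overline{\sigma_k(E+\bar zv)}\big]\Big),$$

which is again holomorphic and bounded by $1$. ∎

## 6. Populations: lower bounds

For $j=k$ there is no direction with the property (5.1). However, a population dominates the squared modulus of an amplitude, and the amplitude is holomorphic.

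*Proof of Theorem 2.* Let

$$a_\lambda(\tau,E)=\langle e^{-it(L+\lambda W_{jj})}\Omega,\ x_j^\lambda(\tau,E)\rangle,\qquad a=e^{-i\tau\sigma_j}.$$

For real $E$ and $\mathrm{Im}\,z>0$ we have $E+ze_j\in\mathcal D_j$. Lemmas 2 and 3, applied along these lines, give $a_\lambda\rightharpoonup a$. For real $E$,

$$r_{jj}^\lambda=\|x_j^\lambda\|^2\ \ge\ |a_\lambda|^2\ \ge\ |a|^2+2\,\mathrm{Re}\,\bar a\,(a_\lambda-a), \tag{6.1}$$

and $|a|^2=e^{-\tau\Gamma_j}$. The functions $\varphi\,\bar a(\tau,\cdot)$, $\tau\le\tau_0$, form a compact subset of $L^1$. So the last term in (6.1), integrated against $\varphi$, tends to zero uniformly in $\tau$. ∎

*Proof of Theorem 3.* Put

$$\psi_s=e^{-isH_0}\psi,\qquad u(s)=e^{-is(H_0+V-zQ)}\psi,\qquad a(z)=\langle\psi_t,u(t)\rangle .$$

The function $a$ is entire and bounded by $1$ for $\mathrm{Im}\,z\ge0$. For real $h$ we have $|a(h)|\le\|Pe^{-it(H_0+V+hP)}\psi\|$.

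Take $z=i\eta$. Then

$$1-a(i\eta)=i\int_0^t\langle V\psi_s,Qu(s)\rangle\,ds,\qquad Qu(s)=-i\int_0^se^{-(iH_0+\eta)s'}\,VPu(s-s')\,ds' .$$

Thus $\|Qu(s)\|\le\|V\|/\eta$, and consequently $\|Pu(s)-\psi_s\|\le s\|V\|^2/\eta$. It follows that $\eta\,Qu(s)\to-iV\psi_s$ boundedly for $s>0$, as $\eta\to\infty$. Hence

$$-\eta\log|a(i\eta)|\to\int_0^t\|V\psi_s\|^2\,ds .$$

On the other hand, the Poisson inequality for $\log|a|$ reads

$$\int-\log|a(h)|^2\,\frac{\eta^2}{h^2+\eta^2}\,dh\ \le\ -2\pi\eta\log|a(i\eta)| .$$

The integrand is non-negative, and (3.5) follows by monotone convergence. ∎

## 7. Populations: counterexamples

Both reservoirs are built by fast successive approximation, in the manner of Anosov and Katok [AK]. Each new scale is chosen after the previous coupling $\lambda_m$ has been fixed.

### Proof of Theorem 4(a)

*The reservoir.* In the Appendix we exhibit a symmetric, compactly supported probability measure $\kappa$ with two properties. Its Fourier transform $R(t)$ tends to $0$ at infinity. It is carried by a $\mathbb Q$-vector space $G\subset\mathbb R$ of Lebesgue measure zero.

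In particular $\kappa$ has no atoms, so $R(t)<1$ for $t\ne0$ and $R''(0)<0$. Therefore

$$1-R(t)\ge c\min(t^2,1). \tag{7.1}$$

Let $\xi_1,\xi_2,\dots$ be independent, real, centered, stationary Gaussian processes with covariance $R$. Their paths are smooth. Let $\phi$ be an independent uniform angle. Given increasing integers $\ell_i\ge4^i$, to be chosen below, set

$$\theta(t)=\phi+\int_0^t\sum_{i\ge1}2^{-i}\xi_i'(s/\ell_i)\,ds .$$

The flow which shifts each $\xi_i$ by $t/\ell_i$ and sends $\phi$ to $\theta(t)$ preserves the probability measure. Let $\mathcal H$ be its $L^2$ space, $e^{itL}$ its Koopman group, and $\Omega=1$. Let $B$ be multiplication by $e^{i\phi}$, so that $\alpha_t(B)=e^{i\theta(t)}$.

*Correlations.* The variance of $\theta(t)-\theta(0)$ is

$$D(t)=2\sum_i4^{-i}\ell_i^2\,\big(1-R(t/\ell_i)\big).$$

For $|t|\ge1$ we keep only the term with $4^{i-1}\le|t|<4^i$. By (7.1), $D(t)\ge c|t|/2$.

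The two-point functions of $B$ and of $B^*$ both equal $e^{-D(t)/2}$, and the mixed ones vanish. So they decay exponentially. The spectral density is even and real analytic, with integral one. This proves the assertion on the rates.

*Mixing.* Consider the variables $X=e^{i(k\phi+g)}$, where $k\in\mathbb Z$ and $g$ is a finite real linear combination of values of the $\xi_i$. They span a dense subspace of $\mathcal H$. Writing $g_t$ for the shifted variable,

$$\langle X',e^{itL}X\rangle=\delta_{kk'}\exp\Big(-\tfrac12\mathrm{Var}\big[k(\theta(t)-\theta(0))+g_t-g'\big]\Big).$$

If $k=k'\ne0$, this tends to zero because $D(t)\to\infty$. If $k=k'=0$, it factorizes in the limit because $R(t)\to0$. In every case the limit is $\langle X',\Omega\rangle\langle\Omega,X\rangle$.

*The transition probability.* In the interaction picture the Schrödinger equation becomes, for each realization of $\theta$,

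$$i\dot c_1=\lambda e^{i(ht-\theta(t))}c_2,\qquad i\dot c_2=\lambda e^{-i(ht-\theta(t))}c_1,\qquad c(0)=(1,0).$$

Let $q[\theta](t,h)=|c_2(t)|^2$, so that $1-p_\lambda=\mathbb E\,q[\theta]$. For constants $b$ and $\nu$ we have

$$q[\theta+b+\nu t](t,h)=q[\theta](t,h-\nu),\qquad\big|q[\theta]-q[\tilde\theta]\big|\le2\lambda\int_0^t|\theta-\tilde\theta|\,ds . \tag{7.2}$$

*Choice of the scales.* Take $\ell_1=4$, and suppose that $\ell_1,\dots,\ell_m$ have been chosen. The process

$$\theta_m(t)=\sum_{i\le m}2^{-i}\ell_i\,\xi_i(t/\ell_i)$$

is stationary and Gaussian. Its spectral measure $\kappa_m$ is a positive combination of rational dilates of $\kappa$, so it is carried by $G$. The spectral measure of $e^{i\theta_m(0)}$ is

$$e^{-\kappa_m(\mathbb R)}\sum_{k\ge0}\frac{\kappa_m^{*k}}{k!},$$

which is also carried by $G$, and hence singular.

Consider the reservoir generated by $\xi_1,\dots,\xi_m$, with coupling operator $e^{i\theta_m(0)}$. It is mixing by the computation above, and it has $\Gamma_1=0$ almost everywhere. By Theorem 2 we can choose $\lambda_m\le1/m$ such that, for $\lambda=\lambda_m$,

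$$\int_{-2m}^{2m}\mathbb E\,q[\theta_m](t,h)\,dh\le2^{-m}\qquad\text{for all }t\le T_m:=m/\lambda_m^2 . \tag{7.3}$$

We then choose an integer $\ell_{m+1}\ge\max(4\ell_m,\,2^mT_m^3)$.

*Conclusion.* Let $\nu_m=\sum_{i>m}2^{-i}\xi_i'(0)$. Then

$$\theta(t)=\theta_m(t)+\big(\phi-\theta_m(0)\big)+\nu_mt+\epsilon_m(t),$$

with $\mathbb E|\nu_m|\le C2^{-m}$ and $\mathbb E|\epsilon_m(t)|\le Ct^2/\ell_{m+1}$. By (7.2) and (7.3), for $\tau\le m$,

$$\int_{-m}^m(1-p_{\lambda_m})\,dh\ \le\ 2^{-m}+2m\,\mathbb P(|\nu_m|>m)+\frac{CmT_m^3}{\ell_{m+1}}\ \le\ Cm2^{-m}.$$

The right side is summable in $m$, which gives convergence almost everywhere. ∎

### Proof of Theorem 4(b)

*The reservoir.* Let $b_1,b_2,\dots$ be independent fair binary digits, and let $I\subset\{2,3,\dots\}$. Denote by $\nu_1$ and $\nu_2$ the laws of

$$\sum_{i\in I}b_i2^{-i}\qquad\text{and}\qquad\sum_{i\notin I}b_i2^{-i}.$$

Then $\nu_1*\nu_2$ is Lebesgue measure on $[0,1]$.

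We take the free Fermi gas over $L^2(\nu_1)\oplus L^2(\nu_2)$, with one-particle energy given by multiplication by $x$, in its quasi-free $\beta$-KMS state. Let $f_r(x)=(1+e^{-\beta x})^{1/2}\in L^2(\nu_r)$ for $r=1,2$. Define

$$B=\int\chi(t)\,\alpha_t\big(a^*(f_1)a^*(f_2)\big)\,dt,$$

where $\hat\chi(x)=\int\chi(t)e^{itx}dt$ belongs to $C_c^\infty(0,1)$ and equals $1$ on $J$.

By the Wick rule, $d\mu_{12}=|\hat\chi|^2dx$, whatever $I$ is. The KMS condition gives the corresponding formula for $B^*$. This proves the assertions on the two-point functions and the rates.

If $I$ and its complement are both infinite, then $\nu_1$ and $\nu_2$ have no atoms. In that case $L$ is the second quantization of an operator with continuous spectrum, and the reservoir is ergodic.

*Finite $I$.* Now $\nu_1$ has finitely many atoms $\varepsilon$, with occupation numbers $n_\varepsilon$, while $\nu_2$ is absolutely continuous. For $j=1$ and $E_1-E_2=z$, the operator (4.2) has the form

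$$K=\sum_{\varepsilon,\varepsilon'}a_{\varepsilon'}a^*_\varepsilon\,Y_{\varepsilon'\varepsilon},$$

where the $Y_{\varepsilon'\varepsilon}$ are even operators of the second species.

We compute $\Pi KF(n)\Omega$ by the mean ergodic theorem, for any function $F$ of the occupation numbers. The second species has continuous spectrum. Hence only the terms $\varepsilon=\varepsilon'$ survive, and $Y_{\varepsilon\varepsilon}$ is replaced by its expectation. So $\Sigma_1$ acts on the vectors $F(n)\Omega$ as multiplication by

$$\sigma(n,z)=\sum_\varepsilon\nu_1(\{\varepsilon\})\,(1+e^{-\beta\varepsilon})\,(1-n_\varepsilon)\int\frac{|\hat\chi(\varepsilon+x)|^2\,d\nu_2(x)}{z-\varepsilon-x}.$$

Let $\pi_n$ be the projection onto the configuration $n$. The vectors $\pi_n\Omega$ are orthogonal. We repeat the proof of Theorem 2, using (4.4), for the component of $x_1^\lambda$ along each of them. Summing over $n$ we get, locally uniformly in $\tau$,

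$$\int_Jp_\lambda\,dh\ \ge\ \int_J\sum_n\omega(\pi_n)\,e^{2\tau\,\mathrm{Im}\,\sigma(n,h+i0)}\,dh-o(1).$$

For almost every $h\in J$ there is exactly one atom $\varepsilon(h)$ with $\nu_2'(h-\varepsilon(h))>0$. It is obtained by keeping the binary digits of $h$ with index in $I$. Since $1\notin I$, we have $\varepsilon(h)\le h-\frac12\le\frac14$.

If this mode is occupied, then $\mathrm{Im}\,\sigma(n,h+i0)=0$: the transition is forbidden by the Pauli principle. This happens with probability

$$\frac1{1+e^{\beta\varepsilon(h)}}\ \ge\ p_*:=\frac1{1+e^{\beta/4}} .$$

Hence, for finite $I$ and locally uniformly in $\tau$,

$$\frac1{|J|}\int_Jp_\lambda\,dh\ge p_*-o(1). \tag{7.4}$$

*Choice of $I$.* Start from $I_1=\{2\}$. Given a finite set $I_m$, use (7.4) to choose $\lambda_m\le1/m$ such that the average is at least $p_*-1/m$ for all $\tau\le m$.

At fixed $\lambda$ and for bounded times, the Dyson series for $p_\lambda$ converges uniformly in $I$ and $h$, since $\|B\|\le2\|\chi\|_1$. By the Wick rule, its terms depend continuously on $\nu_1$ and $\nu_2$ in the weak topology. So there is $M_m>\max I_m$ with the following property. Replacing $I_m$ by any $I$ with $I\cap[1,M_m]=I_m$ changes the average by at most $1/m$, for $\lambda=\lambda_m$ and $\tau\le m$.

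Put $I_{m+1}=I_m\cup\{M_m+2\}$ and $I=\bigcup_mI_m$. Both $I$ and its complement are infinite. For this $I$ the average is at least $p_*-2/m$ when $\lambda=\lambda_m$ and $\tau\le m$. ∎

## 8. Concluding remarks

By Theorem 2, every weak limit of $r^\lambda_{jj}$ lies between $e^{-\tau\Gamma_j}$ and $1$. Both ends occur with $\Gamma_j>0$. The lower one is attained by the Friedrichs model of spontaneous emission (see [DD]), and the upper one by Theorem 4(a).

Theorem 3 also applies inside a many-body system. We use it for $P$ and for $Q$, together with $1-p\le-\log p$. This gives, for every unit vector $\psi$,

$$\int\big\|[P,e^{-it(H_0+V+hP)}]\psi\big\|^2\,dh\le2\pi t\,\|V\|^2 .$$

Take for $P$ the projection $\frac12(1+\sigma^z_x)$ in a spin system. Suppose that the field at $x$ is random, with density at most $1/w$, and that the terms not commuting with $\sigma^z_x$ have total norm at most $\lambda$. Then, for every initial state chosen independently of that field,

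$$\mathbb E\,|\langle P\rangle_t-\langle P\rangle_0|^2\le2\pi\lambda^2t/w,$$

whatever the other interactions are. Speed limits based on the norm of the coupling (see [ML]) give only times of order $1/\lambda$.

We also state what is not proved.

* Theorems 1 and 2 say nothing at a prescribed value of $E$.
* We do not compute the pure dephasing factor in (3.3).
* For an interacting lattice reservoir, (3.1) is unconditional, while (3.2) and (3.3) require ergodicity.
* The reservoir of Theorem 4(a) is commutative and has some singular continuous spectrum, and that of Theorem 4(b) is not claimed to be mixing. The examples therefore do not decide whether (1.2) holds for reservoirs that are both thermal and mixing. Nor do they decide it under the stronger hypothesis of absolutely continuous spectrum, which is also considered in [T].

## Appendix: A thin spectral measure

Rudin [R] proved that there is a compact set $S\subset\mathbb R$, linearly independent over $\mathbb Q$, which carries a probability measure $\kappa_0$ whose Fourier transform vanishes at infinity. Such a measure has no atoms.

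Fix $s\in S$. Choose $0\le\zeta\in C_c^\infty(\mathbb R)$ which vanishes near $s$ and satisfies $\int\zeta\,d\kappa_0=1$. The Fourier transform of $\zeta\kappa_0$ is the convolution of $\hat\kappa_0$ with an integrable function, so it also vanishes at infinity.

Let $G$ be the $\mathbb Q$-span of the support of $\zeta\kappa_0$. It is a countable union of compact sets, and by independence it does not contain $s$. By Steinhaus' theorem, a proper measurable subgroup of $\mathbb R$ has measure zero. The symmetrization $\kappa$ of $\zeta\kappa_0$ therefore has the properties used in Section 7.
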